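# An elementary proof of the Gumbel law for extreme first passage times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawley proved that the fastest of $N$ independent diffusive first passage times, suitably rescaled, converges to a Gumbel law. His proof goes through the von Mises criterion of extreme value theory. We prove the same theorem, with the same hypotheses and normalizing constants, from one algebraic identity. We then obtain his companion theorems, on the $k$ fastest times and on moments of all orders, from one application of dominated convergence. No result of extreme value theory is used.

## 1. Statements

Let $\tau_1,\tau_2,\dots$ be iid random variables in $[0,\infty]$, and put $F(t)=\mathbb P(\tau_1\le t)$. Let $T_{1,N}\le\dots\le T_{N,N}$ be the order statistics of $\tau_1,\dots,\tau_N$, and write $T_N=T_{1,N}$. Throughout we assume that, for some $A,C>0$ and $p\in\mathbb R$,

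$$
F(t)\sim f(t):=At^pe^{-C/t}\qquad(t\to0^+). \tag{1}
$$

Here $\sim$ means that the ratio tends to $1$. We do not assume that $F$ is continuous.

Lawley [1] uses two normalizations, both defined for large $N$. The first is

$$
\begin{aligned}
b_N&=\frac{C}{\ln(AN)}, & a_N&=\frac{b_N}{\ln(AN)} &&\text{if }p=0,\\
b_N&=\frac{C}{pW}, & a_N&=\frac{b_N}{p(1+W)} &&\text{if }p\ne0,
\end{aligned} \tag{2}
$$

where $W$ solves $We^W=(C/p)(AN)^{1/p}$. For $p>0$ one takes $W>0$ (the Lambert branch $W_0$). For $p<0$ one takes $W\le-1$ (the branch $W_{-1}$). The second normalization is

$$
b_N=\frac{C}{\ln N}+\frac{Cp\ln\ln N}{(\ln N)^2}-\frac{C\ln(AC^p)}{(\ln N)^2},
\qquad a_N=\frac{C}{(\ln N)^2}. \tag{3}
$$

The main theorem of [1], together with its variant for (3), reads as follows.

**Theorem 1** ([1, Theorems 1 and 2]). *Assume (1), and define $a_N,b_N$ by (2) or by (3). Then, for every $x\in\mathbb R$,*

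$$
\mathbb P\Big(\frac{T_N-b_N}{a_N}>x\Big)\to\exp(-e^x)\qquad(N\to\infty).
$$

The remaining theorems of [1] are contained in a single statement. Fix $k\ge1$ and put

$$
Z_N=\Big(\frac{T_{1,N}-b_N}{a_N},\dots,\frac{T_{k,N}-b_N}{a_N}\Big).
$$

Let $X=(X_1,\dots,X_k)$ have density $\exp(x_1+\dots+x_k-e^{x_k})$ on $\{x_1<\dots<x_k\}$.

**Theorem 2** (cf. [1, Theorems 3–5]). *Under the hypotheses of Theorem 1, let $\varphi$ be a continuous function on $\mathbb R^k$. Then $\mathbb E\,\varphi(Z_N)\to\mathbb E\,\varphi(X)$ in each of the following cases:*

- *(a) $\varphi$ is bounded;*
- *(b) $\varphi$ has at most polynomial growth, and $\mathbb E\,T_n<\infty$ for some $n\ge1$.*

If $\tau_1$ can be infinite, we set $\varphi=0$ at vectors with an infinite coordinate.

## 2. Earlier work and what is new

The leading asymptotics $\mathbb E\,T_N\sim C/\ln N$ go back to Weiss, Shuler and Lindenberg [2]. Theorem 1 is quoted from [1] in [3] and in the survey [4]. There are analogues for subdiffusion [5] and for searchers that enter over time [6]. Zarfaty, Barkai and Kessler [7] develop finite-$N$ approximations using Lambert $W$ centering and a change of variables.

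The simplest proof of Theorem 1 that I know in the literature is Lawley's. It has four steps.

1. Replace $F$ by the smooth function $f$ and check von Mises' second-derivative condition.
2. Invoke a domain-of-attraction theorem [8, Theorem 2.1.2], and a further result [9, Remark 1.1.9] to identify the normalizing constants.
3. Transfer the limit from $f$ back to $F$.
4. Solve for the constants (2). Then pass to (3) by equivalence of normalizations, which requires asymptotic expansions of both Lambert branches.

For the companion theorems, [1] invokes the limit theorem for the $k$ extreme order statistics [10, Theorem 3.5] and Pickands' moment convergence theorem [11]. The moments of $T_{k,N}$ also require two comparison samples and Laplace's method with a movable maximum. As written, that last argument bounds only the second moment, which gives convergence for orders $m<2$.

The results are Lawley's. The contribution of this note is the following simplification of their proofs.

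- Steps 1–3, including the two cited results, are replaced by the single line (4) below. Both normalizations are checked by substitution, with no expansion of $W$. The proof of Theorem 1 uses no differentiation.
- The three companion theorems follow from one integral. A second identity, (9), supplies the dominating function for all $k$ and all moments at once.

The general tools are classical. Computing the limit of $NF(b_N+a_Nx)$ directly is the textbook method for normal maxima [12, §1.5]. Writing extremes through the quantile function is also standard, including in the study of their moments [9]. Passing to a variable with a nearly exponential tail, here $C/t$, is in the spirit of [7]. The proofs below do not rely on any result from these references.

## 3. Proof of Theorem 1

Write $a=a_N$ and $b=b_N$, and let $N\to\infty$. We use only three properties of the constants:

$$
b\to0^+,\qquad Nf(b)\to1,\qquad Ca/b^2\to1. \tag{$*$}
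$$

**The limit.** Fix $x$ and put $t=b+ax$. Since $a/b\sim b/C\to0$, we have $t\sim b$, and in particular $t\to0^+$. Because $C/b-C/t=Cax/(bt)$,

$$
NF(t)\sim Nf(t)=Nf(b)\,\Big(\frac tb\Big)^{p}\exp\Big(\frac{Ca}{bt}\,x\Big)\longrightarrow e^x. \tag{4}
$$

Hence $\mathbb P(T_N>t)=(1-F(t))^N\to\exp(-e^x)$, as required.

**The constants (2) satisfy $(*)$.** If $p=0$, then $b\to0^+$, $Nf(b)=1$ and $Ca=b^2$.

If $p>0$, then $We^W\to\infty$, so $W\to\infty$. If $p<0$, then $We^W\to0$ with $W\le-1$, so $W\to-\infty$. In both cases $b=C/(pW)\to0^+$, and

$$
Nf(b)=AN\Big(\frac{C}{pWe^W}\Big)^p=1,\qquad \frac{Ca}{b^2}=\frac{W}{1+W}\to1.
$$

**The constants (3) satisfy $(*)$.** Put $L=\ln N$ and $d=p\ln L-\ln(AC^p)$. Then $b=C(L+d)/L^2\sim C/L$, so $b\to0^+$ and $Ca/b^2\to1$. Moreover,

$$
\frac Cb=L-d+\frac{d^2}{L+d}=L-d+o(1),
$$

so $Nf(b)\sim A(C/L)^pe^{d}=1$. ∎

## 4. Proof of Theorem 2

Again we use only (1) and $(*)$. The letter $K$ denotes finite constants that do not depend on $N$ or on the variables $u,r,s$. Its value may change from line to line.

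### Step 1. One integral

For $0<v<1$, let $Q(v)=\inf\{t:F(t)\ge v\}$. Since $F(0)=0$, this takes values in $(0,\infty]$. The function $Q$ is nondecreasing, and right-continuity of $F$ gives

$$
Q(v)\le t\iff v\le F(t)\qquad(t\in\mathbb R). \tag{5}
$$

Thus we may take $\tau_i=Q(U_i/N)$, where $U_1,\dots,U_N$ are independent and uniform on $(0,N)$. Put

$$
z_N(u)=\frac{Q(u/N)-b}{a},\qquad 0<u<N.
$$

By (5), $z_N(u)\le x$ if and only if $u\le NF(b+ax)$. By (4), this holds for all large $N$ if $x>\ln u$, and fails for all large $N$ if $x<\ln u$. Hence

$$
z_N(u)\to\ln u\qquad\text{for every }u>0. \tag{6}
$$

To find the density of the $k$ smallest $U_i$, choose their labels in order and require the other $N-k$ points to exceed the $k$th. This gives

$$
\mathbb E\,\varphi(Z_N)=\frac{N!}{(N-k)!\,N^k}\int_{0<u_1<\dots<u_k<N}\varphi\big(z_N(u_1),\dots,z_N(u_k)\big)\Big(1-\frac{u_k}{N}\Big)^{N-k}du. \tag{7}
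$$

The prefactor tends to $1$. By (6), the integrand, extended by zero for $u_k\ge N$, converges pointwise to $\varphi(\ln u_1,\dots,\ln u_k)\,e^{-u_k}$. The substitution $u_j=e^{x_j}$ shows that the integral of this limit over $\{0<u_1<\dots<u_k\}$ is $\mathbb E\,\varphi(X)$. It remains only to dominate the integrand.

For $N\ge2k$ we have $(1-u_k/N)^{N-k}\le e^{-u_k/2}$. This is integrable on $\{0<u_1<\dots<u_k\}$, which proves (a).

### Step 2. One bound

**Lemma.** *If $\mathbb E\,T_n<\infty$, then for all large $N$ and all $0<u<N$,*

$$
|z_N(u)|\le K\,(1+|\ln u|)^2\,(1-u/N)^{-n}.
$$

*Proof.* Put $t=Q(u/N)$. By (5), $F(s)<u/N$ for every $s<t$, so $\mathbb P(T_n\ge t)\ge(1-u/N)^n$. Markov's inequality gives

$$
t\le(1-u/N)^{-n}\,\mathbb E\,T_n. \tag{8}
$$

In particular $t<\infty$, and so $F(t)\ge u/N$.

Put $y=C/b-C/t$. Then $t-b=bty/C$ and $t/b=1+ty/C$, which give the identity

$$
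z_N(u)=\frac{b^2}{Ca}\Big(y+\frac tC\,y^2\Big). \tag{9}
$$

By $(*)$, (8) and (9), it suffices to prove that $|y|\le K+2|\ln u|$.

For $s>0$, put

$$
G(s)=\ln F(s)+\frac{C}{2s},\qquad g(s)=\ln f(s)+\frac{C}{2s}.
$$

We have $g'(s)=(C+2ps)/(2s^2)$, and $G(s)-g(s)\to0$ as $s\to0^+$. Choose $\delta>0$ so that $g$ is increasing and $|G-g|\le1$ on $(0,\delta]$. On $[\delta,\infty)$ we have $\ln F(\delta)\le G\le C/(2\delta)$. So on all of $(0,\infty)$, the function $G$ stays within a bounded distance of the nondecreasing function $g(\min\{s,\delta\})$. Therefore $G(r)\le G(s)+K$ whenever $r\le s$. That is,

$$
0\le\frac Cr-\frac Cs\le K+2\ln\frac{F(s)}{F(r)}\qquad(0<r\le s<\infty). \tag{10}
$$

We apply (10) in two cases.

- If $t\le b$, take $(r,s)=(t,b)$ and use $F(t)\ge u/N$.
- If $t>b$, take $r=b$, use $F(s)<u/N$ for $b\le s<t$, and let $s\uparrow t$.

In both cases $|y|\le K+2\,|\ln u-\ln(NF(b))|$. Since $NF(b)\to1$, the lemma follows. ∎

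### Step 3. Conclusion

In case (b), choose $m\ge0$ with $|\varphi(x)|\le K\prod_{j=1}^k(1+|x_j|)^m$. Take $N$ large, with $N\ge2k(1+mn)$. By the lemma and the inequalities $u_j\le u_k$, the absolute value of the integrand in (7) is at most

$$
K\Big(1-\frac{u_k}{N}\Big)^{N/2}\prod_{j=1}^k(1+|\ln u_j|)^{2m}
\;\le\;K\prod_{j=1}^k(1+|\ln u_j|)^{2m}e^{-u_j/(2k)}.
$$

The right side does not depend on $N$ and is integrable on $(0,\infty)^k$. Dominated convergence proves (b). ∎

## 5. Consequences and scope

**The explicit formulas of [1].** Integrating out $u_1,\dots,u_{k-1}$ shows that $e^{X_k}$ has density $u^{k-1}e^{-u}/(k-1)!$. Hence $X_k$ has density $\exp(kx-e^x)/(k-1)!$, and Theorem 2(a) is [1, Theorem 4].

Taking $\varphi(x)=x_k^m$ in Theorem 2(b) gives [1, Theorems 3 and 5] for every $m>0$. For noninteger $m$, the power may be read as $|x_k|^m$, as a signed power, or as the principal complex power. Each of these is continuous and of polynomial growth.

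Finally, $\mathbb E\,e^{sX_k}=\Gamma(k+s)/\Gamma(k)$ for $s>-k$. So $X_k$ has mean $\psi(k)$ and variance $\psi'(k)$, where $\psi=\Gamma'/\Gamma$. Therefore, if $\mathbb E\,T_n<\infty$ for some $n$,

$$
\mathbb E\,T_{k,N}=b_N+\psi(k)\,a_N+o(a_N),\qquad
\operatorname{Var}T_{k,N}=\psi'(k)\,a_N^2+o(a_N^2).
$$

For $k=1$ the constants are $\psi(1)=-\gamma$, where $\gamma$ is Euler's constant, and $\psi'(1)=\pi^2/6$.

**General prefactors.** Lawley's route also covers $f(t)=e^{-C/t+h(t)}$, where $h$ is $C^2$ and each of $th$, $t^2h'$, $t^4h''$ tends to $0$ as $t\to0^+$ [1, Proposition 3]. Our proofs cover this case too, for any constants satisfying $(*)$. They need only that $h$ is $C^1$ and $t^2h'(t)\to0$.

Two lines change. In (4), the factor $(t/b)^p$ becomes $e^{h(t)-h(b)}$. This tends to $1$, because by the mean value theorem $h(t)-h(b)=axh'(\xi)=o(a/b^2)=o(1)$ for some $\xi\sim b$. In the lemma, $g'(s)=(C/2+s^2h'(s))/s^2$ is still positive near $0$.

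The constants in that proposition are given by $Nf(b)=1$ and $a=f(b)/f'(b)=b^2/(C+b^2h'(b))$, with $b\to0^+$. They satisfy $(*)$.
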